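\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ha}{\hat{\alpha}}

\begin{document}

\title{Existence and absence of black hole hair in covariant emergent gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which kinetic couplings of covariant emergent gravity admit static black holes whose time-like vector field has the logarithmic tail responsible for Modified Newtonian Dynamics (MOND). The potential is set to zero. Let $b$ and $c$ be the coefficients of the squared strain tensor and the squared field strength, so that a MOND limit requires $b+c<0$. Such black holes were known only for $b=0$. We prove, with full back-reaction, that they exist if and only if $c<0$. For each $c<0$ we construct a two-parameter family with an analytic horizon, and obtain its far field and Smarr relation. For $c\geq0$, which includes Hossenfelder's original couplings, the metric must be Schwarzschild. This no-hair theorem assumes no spatial symmetry and allows the vector field to have spatial components.
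\end{abstract}

\section{Introduction}\label{intro}

In Verlinde's emergent gravity \cite{Verlinde}, the effects ascribed to dark matter are the elastic response of a medium to baryons. Hossenfelder \cite{Hossenfelder} gave this proposal a Lagrangian, known as Covariant Emergent Gravity (CEG). Its new variable is a time-like vector $u^\mu$, the \emph{imposter field}, whose kinetic term has three coefficients $(a,b,c)$ and is raised to the power $3/2$. Far from a source the field grows as $\ln r$. This tail produces the flat rotation curves of Modified Newtonian Dynamics (MOND) \cite{HM}.

Less is known in strong gravitational fields. Hossenfelder solved the imposter equation on a fixed Schwarzschild background for $(a,b,c)=(\frac23,-\frac12,0)$ and left the coupled problem open. The kinetic term of that solution diverges at the horizon. Dai and Stojkovic \cite{DS} corrected the cosmological solution, and Zatrimaylov \cite{Zatrimaylov} showed that the energy density of the model is unbounded below. Black hole metrics have also been built from Verlinde's apparent dark matter \cite{Jusufi}, but they are not derived from the CEG action.

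The closest work to ours is by Lim and Wang \cite{LW}. They obtained the complete field equations and found that weak static fields require $b+c<0$. They also gave an exact black hole for $b=0$, where the static equations reduce to those of power-law electrodynamics \cite{MHM,GHM}. For $b\neq0$ they gave formal expansions about flat spacetime. Such expansions cannot tell whether the tail joins on to a regular horizon.

In this paper we settle that question on the whole range $b+c<0$, taking the potential to vanish as in the exact solution of \cite{LW}. We prove that, for any $a$ and either sign of the overall coupling,
\begin{quote}
\emph{static, asymptotically flat black holes with a regular time-like imposter field and a MOND tail exist if and only if $c<0$.}
\end{quote}
The solution of \cite{LW} therefore extends from a line in the $(b,c)$ plane to an open sector, and no further. Hossenfelder's couplings lie on the excluded edge of this sector. The existence proof rests on two first integrals that hold for all $b$. For $b\leq0$, and the sign of the overall coupling that makes the imposter force between masses attractive, it applies to hair of any strength.

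Sec.~\ref{Saction} gives the action and the boundary conditions, and Sec.~\ref{Snohair} proves the no-hair theorem. We derive the first integrals in Sec.~\ref{Sreduced} and construct the black holes in Sec.~\ref{Sbh}. Test masses and photons are treated in Sec.~\ref{Smotion}, and Sec.~\ref{Sconclusion} concludes.

\section{Action and equations of motion}\label{Saction}

We use the conventions of \cite{LW}. Without matter or potential, the action is
\begin{align}
 I=\frac{1}{16\pi G}\int\dif^4x\sqrt{-g}\left(R+\alpha\chi^{3/2}\right),\qquad
 \chi=\frac a2({\epsilon^\mu}_\mu)^2+\frac b2\epsilon^{\mu\nu}\epsilon_{\mu\nu}+\frac c2F^{\mu\nu}F_{\mu\nu},\label{action}
\end{align}
where $\epsilon_{\mu\nu}=\nabla_\mu u_\nu+\nabla_\nu u_\mu$ and $F_{\mu\nu}=\nabla_\mu u_\nu-\nabla_\nu u_\mu$. It is defined for $\chi\geq0$. We assume $\alpha\neq0$ and $b+c<0$ throughout. The imposter equation is
\begin{align}
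 \nabla_\mu\left(\chi^{1/2}B^{\mu\nu}\right)=0,\qquad B^{\mu\nu}=a{\epsilon^\lambda}_\lambda g^{\mu\nu}+b\epsilon^{\mu\nu}+cF^{\mu\nu},\label{imposter}
\end{align}
understood in the weak sense at zeros of $\chi$. The first variation of $\chi^{3/2}$ carries a factor $\chi^{1/2}$, so the Einstein equation reduces to $R_{\mu\nu}=0$ when $\chi\equiv0$.

By a \emph{static black hole} we mean a solution with the following properties.
\begin{enumerate}
 \item[(i)] The exterior is $\mathbb{R}\times\Sigma$ with metric $-N^2\dif t^2+\gamma_{ij}\dif x^i\dif x^j$. The manifold $\Sigma$ is connected, and is the union of a compact set and one asymptotically flat end. Its boundary is a non-degenerate horizon, on which $N=0$ and $DN\neq0$, where $D$ is the connection of $\gamma$. Elsewhere $N>0$. In the end the metric approaches the flat one as $r^{-\delta}$ for some $\delta>\frac12$, and each of its first two derivatives gains a factor $1/r$.
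 \item[(ii)] The field $u^\mu$ is independent of $t$ and time-like outside the horizon. Both $g_{\mu\nu}$ and $u^\mu$ are smooth up to and including the future horizon.
 \item[(iii)] Write $u^\mu=\phi k^\mu+v^\mu$, where $k=\partial_t$ and $v$ is tangent to $\Sigma$. Then $D\phi=O(1/r)$, $v=o(1)$ and $Dv=o(1/r)$ at infinity.
\end{enumerate}
The field is required to be time-like because matter couples to the effective metric
\begin{align}
 \tilde g_{\mu\nu}=g_{\mu\nu}-\beta\frac{u_\mu u_\nu}{u},\qquad u=\sqrt{-u_\mu u^\mu}.\label{tildeg}
\end{align}
As the action is even in $u^\mu$, we may take $\phi>0$. We say that the black hole has a \emph{MOND tail} if $r\partial_r\phi\to q\neq0$.

The function $\phi$ enters $\epsilon_{\mu\nu}$ and $F_{\mu\nu}$ only through $\epsilon_{it}=-N^2D_i\phi$ and $F_{it}=-D_i(N^2\phi)$, and $v$ does not enter these components. Hence
\begin{align}
 \chi=-bN^2|D\phi|^2-cN^{-2}|D(N^2\phi)|^2+\chi_v,\label{split}
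\end{align}
where $\chi_v$ does not depend on $\phi$.

\section{No-hair theorem}\label{Snohair}

We begin with the negative half of the result.

\medskip\noindent\textbf{Theorem 1.} \emph{If $c\geq0$, every static black hole has $\chi\equiv0$. Its metric is Schwarzschild, and it has no MOND tail.}\medskip

The usual argument of Bekenstein \cite{Bekenstein} does not apply directly, because a logarithmic tail makes its boundary term diverge. We first remove the tail by means of a logarithmic cut-off, a device familiar from Liouville theorems \cite{CY}.

Define
\begin{align}
 m=\frac{2c}{b+c}\leq0,\qquad \lambda=-\frac{4bc}{(b+c)^2}\geq0,\qquad \Phi=N^m\phi>0.
\end{align}
Since $b<0$ here, $\lambda$ vanishes only for $c=0$. Completing the square in \eqref{split} gives
\begin{align}
 \chi=-(b+c)N^{2-2m}\left(|D\Phi|^2-\lambda\Phi^2|D\ln N|^2\right)+\chi_v.
\end{align}
The time component of \eqref{imposter} follows by varying $\Phi$. It states that
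\begin{align}
 \int_\Sigma w\left(D\Phi\cdot D\Psi-\lambda\Phi\Psi|D\ln N|^2\right)=0,\qquad w=N^{3-2m}\chi^{1/2},
\end{align}
for every Lipschitz $\Psi$ with compact support in the interior of $\Sigma$. Take $\Psi=\zeta^2/\Phi$ and use $2\zeta D\zeta\cdot D\ln\Phi\leq\frac12\zeta^2|D\ln\Phi|^2+2|D\zeta|^2$. This gives
\begin{align}
 \int_\Sigma w\zeta^2\left(\tfrac12|D\ln\Phi|^2+\lambda|D\ln N|^2\right)\leq2\int_\Sigma w|D\zeta|^2.\label{cutoff}
\end{align}
Let $\zeta$ rise linearly in $N$ from $0$ to $1$ on $\varepsilon<N<2\varepsilon$, fall linearly in $\ln r$ from $1$ to $0$ on $L<r<L^2$, and equal $1$ in between. Near the horizon $w=O(N^3)$, so the inner layer contributes $O(\varepsilon^2)$ to the right-hand side. At infinity $w=O(1/r)$, so the outer layer contributes $O(1/\ln L)$. Letting $\varepsilon\to0$ and $L\to\infty$, we find that
\begin{align}
 D\phi=0\quad\text{and}\quad c\,DN=0\qquad\text{wherever }\chi>0.\label{rigid}
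\end{align}

It remains to exclude hair carried by $v$. Since $B^{\mu\nu}\nabla_\mu u_\nu=\chi$, the current $j^\mu=\chi^{1/2}B^{\mu\nu}u_\nu$ satisfies
\begin{align}
 D_i(Nj^i)=N\chi^{3/2}.\label{current}
\end{align}
Equation \eqref{rigid} implies $\chi^{1/2}B_{it}=0$. Thus $j^i=\chi^{1/2}B^{ij}v_j=o(r^{-2})$, and there is no flux at infinity.

The flux density through a level set of $N$ is $j^\mu\nabla_\mu(N^2)/(2|DN|)$. On the future horizon $\nabla_\mu(N^2)=2\kappa k_\mu$, where $\kappa$ is the surface gravity, so we need $j^\mu k_\mu=0$ there. This is clear at points where $\chi=0$. Near a horizon point with $\chi>0$, Eq.~\eqref{rigid} forces $c=0$ and makes $\phi$ constant. Then $u^\mu k_\mu=-N^2\phi$ vanishes at that point. A non-space-like vector orthogonal to the null vector $k$ is a multiple of $k$. Therefore $j^\mu k_\mu$ is a multiple of
\begin{align}
 B_{\mu\nu}k^\mu k^\nu=b\,u^\mu\nabla_\mu(k^\nu k_\nu)=-2\kappa b\,u^\mu k_\mu=0,
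\end{align}
where the first equality uses $[k,u]=0$.

Integrating \eqref{current} now gives $\chi\equiv0$, and hence $R_{\mu\nu}=0$. A static, asymptotically flat vacuum exterior bounded by a non-degenerate horizon, connected or not, is Schwarzschild \cite{Israel,BM}. Finally, \eqref{split} and (iii) give $\chi=-(b+c)|D\phi|^2+o(r^{-2})$, so $r|D\phi|\to0$. This proves Theorem~1.

In particular, the horizon singularity of the test-field solution in \cite{Hossenfelder} cannot be removed by including back-reaction, by adding spatial components while keeping $u^\mu$ time-like, or by giving up spherical symmetry.

\section{Spherically-symmetric equations}\label{Sreduced}

From now on $c<0$, and we write
\begin{align}
 \sigma=b/c>-1,\qquad \ha=\alpha(-c)^{3/2}.
\end{align}

\subsection{First integrals}

Consider the ansatz
\begin{align}
 \dif s^2=-f\dif t^2+\frac{n^2\dif x^2}{f}+r^2\dif\Omega^2_{(2)},\qquad u^\mu=\phi\,\delta^\mu_t,\qquad A=f\phi,\label{ansatz}
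\end{align}
where all functions depend on $x$. It is the general configuration invariant under rotations, time translations, and time reflection combined with $u^\mu\to-u^\mu$. The field equations that are not obtained by varying $n,f,r,A$ therefore hold by symmetry. Up to a total derivative and a constant factor, the Lagrangian is
\begin{align}
 \mathcal{L}=2n+\frac{2r'(rf)'}{n}+\frac{\ha r^2}{n^2}\left(A'^2+\sigma f^2\phi'^2\right)^{3/2},
\end{align}
where primes denote $\dif/\dif x$. The coefficient $a$ has dropped out. We set $n=1$ after varying, and define
\begin{gather}
 p=rA',\qquad s=rf\phi'=p-\frac{rAf'}{f},\qquad \rho=\sqrt{p^2+\sigma s^2},\qquad K=\rho(p+\sigma s),\label{defs}\\
 X=\ha A\rho p,\qquad Y=\ha\sigma A\rho s,\qquad W=X+Y=\ha AK,\qquad Z=\frac{\ha\rho^3}{r}=\alpha r^2\chi^{3/2}.\nonumber
\end{gather}
The last term of $\mathcal{L}$ is then $Z$. Its partial derivatives with respect to $A'$, $A$, $f'$, $f$ and $r$ are $3\ha K$, $-3\ha\sigma\rho sf'/f$, $-3Y/f$, $3Yf'/f^2$ and $2Z/r$. Varying $n$, $f$, $r$ and $A$ in turn gives
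\begin{subequations}\label{eom}
\begin{align}
 r'(rf)'&=1-Z,\label{En}\\
 2frr''&=3Y',\label{Ef}\\
 (r^2f')'&=Z-3Y',\label{Er}\\
 K'&=-\sigma\rho sf'/f,\label{EA}
\end{align}
\end{subequations}
where \eqref{Ef} has been used in \eqref{Er}.

From \eqref{defs} and \eqref{EA} we have
\begin{align}
 W'=\frac{\ha\rho}{r}\left[p(p+\sigma s)-\sigma s(p-s)\right]=Z.\label{WZ}
\end{align}
Both \eqref{Er} and the relation $(frr')'=1-Z+\frac32Y'$ can therefore be integrated:
\begin{align}
 r^2f'&=2J+X-2Y,\label{I1}\\
 frr'&=x-X+\tfrac12Y.\label{I2}
\end{align}
Here $J$ is a constant, and a second constant has been absorbed into $x$. Adding the two integrals and using \eqref{En}, we get
\begin{align}
 r(rf)'=x+2J-\tfrac32Y,\qquad \frac{r'}{r}=\frac{1-Z}{x+2J-\frac32Y}.\label{I3}
\end{align}
The constant $J$ is the Noether charge of the scaling
\begin{align}
 (r,f,A)\to(\Lambda r,\Lambda^{-2}f,\Lambda^{-2/3}A).\label{scaling}
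\end{align}
Charges of this kind were used for scalar hair in \cite{BT} and for power-law electrodynamics in \cite{GHM}.

\subsection{Regularity of the system}

For $\sigma\neq0$ the quantity $Y'$ contains second derivatives, and the system can degenerate. To locate the degeneracy we differentiate $r(p-s)=\phi r^2f'$ and use \eqref{Er}:
\begin{align}
 r(p'-s')+3\ha\sigma\phi A(\rho s)'=-r'(p-s)+\frac{rsf'}{f}+\phi\left(Z-\frac{3\ha\sigma\rho ps}{r}\right).\label{lin}
\end{align}
Equation \eqref{EA} divided by $\rho$ and Eq.~\eqref{lin} divided by $r$ form a linear system for $(p',s')$, with matrix
\begin{align}
 \begin{pmatrix}1+p(p+\sigma s)/\rho^2&\sigma+\sigma s(p+\sigma s)/\rho^2\\ 1+3\sigma\Theta ps/\rho^2&-1+3\sigma\Theta(1+\sigma s^2/\rho^2)\end{pmatrix},\qquad \Theta=\frac{\ha A^2\rho}{rf}.
\end{align}
Its determinant is $-\Delta$, where
\begin{align}
 \Delta=1+\sigma+\frac{(p+\sigma s)^2}{\rho^2}-6\sigma\Theta.
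\end{align}
So \eqref{eom} is a regular analytic system wherever $r$, $f$, $A$, $\rho^2$ and $\Delta$ are positive. At such a point with $s=0$, Eq.~\eqref{EA} reads $2p'+\sigma s'=0$, and \eqref{lin} becomes
\begin{align}
 \Delta\,s'=\frac{2\phi}{r}\left(rr'f'-Z\right)\qquad\text{at }s=0.\label{barrier}
\end{align}

\section{Black hole solutions}\label{Sbh}

We place the horizon at $x=0$, with $f(0)=0$, $f'(0)>0$, $r(0)=r_+$ and $\phi(0)>0$. The strength of the hair is measured by
\begin{align}
 \eta=Z(0)=\alpha r_+^2\chi^{3/2}\big|_{\text{horizon}}.
\end{align}

\noindent\textbf{Theorem 2.} \emph{Let $c<0$. There is an open interval $\mathcal{I}$ containing $0$ and depending only on $\sigma$, with the following property. For every $r_+>0$ and every $\eta\in\mathcal{I}$ with the sign of $\alpha$, there is a static black hole of the form \eqref{ansatz} with a MOND tail $q>0$. It is analytic at the horizon, and it is the only analytic solution of this form with these $r_+$ and $\eta$, up to a rescaling of $t$. Moreover,}
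\begin{align}
 \mathcal{I}\supset(-\infty,0]\quad\text{if }\sigma\geq0,\qquad \mathcal{I}\supset(-\infty,\tfrac12)\quad\text{if }0\leq\sigma\leq\tfrac12.
\end{align}

The proof occupies Secs.~\ref{SShor}--\ref{SSinf}. The equations and $Z$ are preserved by \eqref{scaling}, by the rescaling of time $(x,f,A)\to(\Lambda x,\Lambda^2f,\Lambda A)$, and by $(A,\ha)\to(\Lambda A,\Lambda^{-3}\ha)$. In the proof we may therefore set
\begin{align}
 r(0)=f'(0)=\phi(0)=1,\qquad\text{so that}\qquad p(0)=K(0)=2J=1,\quad\ha=\eta.
\end{align}
Undoing the scalings restores any $r_+$ and any $\alpha$ with the sign of $\eta$. The auxiliary value $\eta=0$ describes a test field on the Schwarzschild metric.

For $\sigma=0$ the equations give $p=1$ and
\begin{align}
 r=1+(1-\eta)x,\qquad A=\frac{\ln r}{1-\eta},\qquad rf=\frac{r-1-\eta\ln r}{(1-\eta)^2},\label{LWsol}
\end{align}
for any $\eta<1$. This is the solution of \cite{LW}, with the additive constant in $A$ fixed by regularity of $u^\mu$ at the horizon.

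\subsection{Near the horizon}\label{SShor}

Regard $f$ and $y=(r,\phi,K)$ as given, and consider the relations
\begin{align}
\begin{aligned}
 \rho(p+\sigma s)&=K,&\qquad r^2f'&=1+\eta f\phi\rho(p-2\sigma s),\\
 p-s&=r\phi f',& r'(fr'+rf')&=1-\eta\rho^3/r
\end{aligned}\label{algebraic}
\end{align}
as equations for $(p,s,f',r')$. At $f=0$ and $y=y_0=(1,1,1)$ they are solved by $(1,0,1,1-\eta)$, with a Jacobian of modulus $2+\sigma\neq0$. They thus determine these four quantities as analytic functions of $(f,y)$. At the base point,
\begin{align}
 (2+\sigma)\,\dif s=2\,\dif r-2\,\dif\phi+\dif K-2\eta\,\dif f.\label{ds}
\end{align}
With $f$ as the independent variable, we must solve
\begin{align}
 f\frac{\dif y}{\dif f}=H(f,y)\equiv\left(\frac{fr'}{f'},\ \frac{s}{rf'},\ -\sigma\rho s\right).\label{BB}
\end{align}

The Briot--Bouquet theorem \cite{IKSY} states that such a system has a unique analytic solution with $y(0)=y_0$, provided that $H$ is analytic, $H(0,y_0)=0$, and no eigenvalue of $\partial_yH(0,y_0)$ is a positive integer. Here $\partial_yH=(0,1,-\sigma)^{T}(2,-2,1)/(2+\sigma)$ has eigenvalues $0,0,-1$, so the theorem applies. In the time variable $\ln f$, the solution is the unstable manifold of the equilibrium $(0,y_0)$, and so it depends smoothly on $\eta$.

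We recover $x$ from $\dif x=\dif f/f'$. By construction \eqref{En}, \eqref{EA} and \eqref{I1} hold, and \eqref{Er} follows from \eqref{WZ}. To check \eqref{Ef}, note that $p(\rho p)'+\sigma s(\rho s)'=2\rho^2\rho'$. Together with \eqref{EA}, this gives $Z'=-Zr'/r-\frac32Y'f'/f$. Using \eqref{Er}, we then find
\begin{align}
 0=\left[r'(rf)'+Z\right]'=\frac{(r^2f)'}{2r^2f}\left(2frr''-3Y'\right).
\end{align}
Since $(r^2f)'>0$ near the horizon, \eqref{Ef} holds there. By analyticity, all the equations persist when the solution is continued.

In ingoing coordinates the metric is $-f\dif\bar t^{\,2}+2\,\dif\bar t\,\dif x+r^2\dif\Omega^2_{(2)}$ and the field is $\phi\,\partial_{\bar t}$. Both are analytic across the future horizon. Equation \eqref{BB} gives $\phi'=s'$ and $K'=-\sigma s'$ at $x=0$, so \eqref{ds} yields $s'(0)=(1-2\eta)/(2+\sigma)$. For $\eta<\frac12$ and small $x>0$ we therefore have
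\begin{align}
 f,\quad r',\quad p,\quad s,\quad \rho^2,\quad p+\sigma s,\quad \Delta\qquad\text{all positive}.\label{positive}
\end{align}

\subsection{Bounds in the exterior}\label{SSbounds}

Let $(0,x_*)$ be the largest interval on which the solution exists and obeys \eqref{positive}. On this interval $r>1$ and $A>0$. Define $\xi=s/p$ and $\omega=\sigma\xi/(1+\sigma\xi)$, so that
\begin{align}
 1-\xi=\frac{rAf'}{fp},\qquad \frac{K'}{K}=-\omega\frac{f'}{f},\qquad Y=\omega W.\label{xi}
\end{align}
In each of the three cases below we show that
\begin{align}
 \xi\leq\xi_1,\qquad \Delta\geq\Delta_0,\qquad Z\leq\tfrac12,\qquad Y\leq\tfrac12x,\qquad |Z|\leq Cr^{-1/2}\label{bounds}
\end{align}
on $(0,x_*)$. Here $\xi_1$, $\Delta_0$ and $C$ are positive constants, and $1+\sigma\xi$ and $1+\sigma\xi^2$ are positive on $[0,\xi_1]$. The first bound makes $\omega$ bounded, and makes $K$, $p^2$ and $\rho^2$ comparable up to constant factors. The value of $C$ may change from line to line.

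\paragraph{(a) $\eta=0$ and $\sigma>-1$.} Here $X=Y=Z=\Theta=0$ and $r^2f'=1$. Hence $\xi<1$ and $\Delta\geq1+\sigma$.

\paragraph{(b) $\eta<0$ and $\sigma\geq0$.} For $\sigma=0$ the bounds can be read from \eqref{LWsol}, so let $\sigma>0$. The quantities $Y$, $Z$ and $\Theta$ are negative, which gives the middle three bounds.

Where $f'\geq0$ we have $\xi\leq1$. Where $f'<0$, Eq.~\eqref{I1} requires $X-2Y<0$. Since $\eta<0$, this means $\xi<1/(2\sigma)$, or $\omega<\frac13$. Thus $\xi$ is bounded.

At a zero of $f'$ we have $\xi=1$, and \eqref{I1} becomes $(1-2\sigma)W=-(1+\sigma)$. By \eqref{WZ}, $W$ is strictly decreasing, so $f'$ has at most one zero. While $f'>0$, $K$ decreases. If $f'$ becomes negative, then $Kf^{1/3}$ decreases from there on by \eqref{xi}, while $rf$ increases by \eqref{En}. In either case $K\leq Cr^{1/3}$, and so $|Z|\leq CK^{3/2}/r\leq Cr^{-1/2}$.

\paragraph{(c) $0<\eta<\frac12$ and $0\leq\sigma\leq\frac12$.} At a zero of $f'$, Eq.~\eqref{I1} would give $0=1+(1-2\sigma)X$, which is impossible. Hence $f'>0$, $\xi<1$ and $K\leq1$. Since $(p+\sigma s)^2-\rho^2=\sigma s(2p-s)+\sigma^2s^2\geq0$, we have $p^2\leq\rho^2\leq K\leq1$. It follows that
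\begin{align}
 0<Z\leq\eta/r,\qquad A\leq x,\qquad 0\leq Y\leq W\leq\tfrac12A.
\end{align}

Only the bound on $\Delta$ remains. Equation \eqref{I3} gives $r'\geq(r-\eta)/(x+1)$. The right-hand side is therefore non-decreasing, and
\begin{align}
 r'\geq1-\eta>\tfrac12.\label{rprime}
\end{align}
Then $\dif x/\dif A=r/p\geq1+\frac12A$, so $x\geq A+\frac14A^2$. Using \eqref{I3} again,
\begin{align}
 \frac{\dif(rf)}{\dif A}=\frac{x+1-\frac32Y}{p}\geq1+\frac A4+\frac{A^2}{4}.
\end{align}
Integration gives $rf\geq A+\frac18A^2+\frac1{12}A^3\geq\left(\frac18+\frac1{\sqrt3}\right)A^2>\frac23A^2$. Thus $\Theta<\frac34$, and $\Delta\geq2+\sigma-\frac92\sigma\geq\frac14$.

\subsection{Continuation to infinity}\label{SSinf}

In all three cases $Z$ is bounded, so $|W|,|X|,|Y|\leq Cx$. By \eqref{I3} and \eqref{bounds},
\begin{align}
 \frac{1}{C(1+x)}\leq\frac{r'}{r}\leq\frac{C}{1+x}.\label{growth}
\end{align}

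Suppose that $x_*$ is finite. Then $r$ is bounded, and so are $f'$ and $f$, by \eqref{I1}. Because $rf$ increases, $f$ stays away from zero as $x\to x_*$. By \eqref{xi}, $K$ stays between positive constants, and hence so do $p$ and $\rho$. The solution remains in a compact set on which the system is regular, so it extends past $x_*$. The only inequality in \eqref{positive} that can fail at $x_*$ is $s>0$, and this would require $s'(x_*)\leq0$.

But the right-hand side of \eqref{barrier} is positive. In cases (a) and (b), $s=0$ gives $f'=p/(r\phi)>0$, while $Z\leq0$. In case (c), $s=0$ gives $r^2f'=1+X\geq1$, and \eqref{rprime} then gives $rr'f'\geq(1-\eta)/r>\eta/r\geq Z$. This contradiction shows that $x_*=\infty$.

By \eqref{growth}, $r$ grows at least as a positive power of $x$. Hence $Z=O(x^{-\nu})$ and $X,Y=O(x^{1-\nu})$ for some $0<\nu<1$. Equation \eqref{I3} gives $r'/r=1/x+O(x^{-1-\nu})$, so $r/x$ has a limit $\ell>0$. Equation \eqref{I2} then gives $f\to\ell^{-2}$. By \eqref{I1}, $f'=O(x^{-1-\nu})$ is integrable, so $K$ also has a positive limit.

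These estimates can be sharpened. Whenever $f$, $r/x$ and $K$ lie between positive constants and $0\leq\xi\leq\xi_1$, we have $A'=O(1/x)$ and $Z=O(1/x)$. Hence $A,X,Y=O(\ln x)$, and Eqs.~\eqref{I1}, \eqref{I3} and \eqref{xi} give
\begin{align}
 f',\ K',\ \left(\ln\frac rx\right)'=O\!\left(\frac{\ln x}{x^2}\right),\qquad 1-\xi,\ \Theta=O\!\left(\frac{\ln^2x}{x}\right).\label{sharp}
\end{align}
In particular $\xi\to1$, and $p$ and $s$ have a common positive limit. Since $s=rf\phi'$, the solution has a MOND tail with $q>0$. Equations \eqref{EA} and \eqref{lin} give $p',s'=O(x^{-2}\ln^2x)$. Then $Y'=O(1/x)$, and \eqref{eom} gives $r''=O(x^{-2})$ and $f''=O(x^{-3}\ln x)$. After a rescaling of $t$, conditions (i)--(iii) hold with $x$ as the radial coordinate.

Finally we show that this behaviour persists under small changes of $\eta$. Take a reference solution with the properties just found, and choose a large $x_1$. For nearby $\eta$, the solution obeys \eqref{positive} on $(0,x_1]$ and is as close as we wish to the reference solution at $x_1$. Continue it as long as $f$, $r/x$ and $K$ stay within a factor $2$ of the reference limits, $\Delta\geq\frac12(1+\sigma)$, and $|\xi-1|\leq\varepsilon$. Here $\varepsilon<1$ is fixed so that $1+\sigma(1+\varepsilon)^2>0$.

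On this interval \eqref{sharp} holds with constants independent of $x_1$ and $\eta$, because $A(x_1)\leq C\ln x_1$. So $f$, $r/x$ and $K$ change by $O(x_1^{-1}\ln x_1)$, while $1-\xi$ and $\Theta$ are $O(x_1^{-1}\ln^2x_1)$. For large $x_1$, none of the imposed limits is reached, and $r'>0$ by \eqref{I3}. The solution is therefore global and obeys \eqref{sharp}.

The set of admissible $\eta$ is thus open. It contains $0$ by case (a), and we take $\mathcal{I}$ to be the component of $0$. Cases (b) and (c) give the stated ranges. This proves Theorem~2.

\subsection{Far field and Smarr relation}

We now restore $r_+$ and $\alpha$, and normalise $t$ so that $f\to1$. Then $r/x\to1$, and \eqref{I1} at the horizon gives $J=\kappa r_+^2$. By \eqref{sharp}, $p$ and $s$ equal $q+O(r^{-1}\ln^2r)$, and $r'=1+O(r^{-1}\ln r)$. Integrating $A'=p/r$ defines a length $r_0$ such that
\begin{align}
 \phi=q\ln\frac{r}{r_0}+O\!\left(\frac{\ln^2r}{r}\right).
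\end{align}
Up to $O(r^{-1}\ln^3r)$ we then have $X=Q\ln(r/r_0)$ and $Y=\sigma X$, where
\begin{align}
 Q=-\alpha c\sqrt{-(b+c)}\,q^3.
\end{align}
We integrate \eqref{I1} to find $f$. The radial component $h=g^{rr}=fr'^2$ follows from \eqref{En}, which reads $h\,(1+\dif\ln f/\dif\ln r)=1-Z$. The result is
\begin{subequations}\label{far}
\begin{align}
 f&=1-\frac{2M}{r}-\frac{(1-2\sigma)Q}{r}\ln\frac{r}{r_0}+O\!\left(\frac{\ln^3r}{r^2}\right),\\
 h&=f-\frac{3\sigma Q}{r}+O\!\left(\frac{\ln^3r}{r^2}\right),
\end{align}
\end{subequations}
where the mass parameter obeys the exact Smarr relation
\begin{align}
 M=\frac{\kappa\mathcal{A}}{4\pi}+\frac{\alpha}{2}(2b-c)\sqrt{-(b+c)}\,q^3,\qquad \mathcal{A}=4\pi r_+^2.\label{smarr}
\end{align}

The coefficient of the logarithm and the difference $h-f$ agree with the perturbative solution in Sec.~3.1 of \cite{LW}. For $b=0$ and $c=-1$ we have $r_0=r_+=2M$, and \eqref{smarr} reproduces the surface gravity $\kappa=(r_+-\alpha q^3)/(2r_+^2)$ found there. For $c=2b$ the terms in $r^{-1}\ln r$ cancel. These black holes have a MOND tail together with a finite ADM mass, $M+\frac34Q$, which is impossible for $b=0$.

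\section{Motion of test masses and photons}\label{Smotion}

Test masses follow geodesics of \eqref{tildeg}, for which $\tilde g_{tt}=-f(1+\beta u)$ and $u=A/\sqrt f$. By \eqref{positive},
\begin{align}
 u'=\frac{p+s}{2r\sqrt f}>0.
\end{align}
For $\beta>0$ the imposter force therefore points inwards at every radius. The singular surface $1+\beta u=0$ discussed in \cite{LW} never occurs in the exterior.

The speed $V$ of a circular orbit, as measured by a static observer in $\tilde g_{\mu\nu}$, is given by $V^2=\frac12\,\dif\ln(-\tilde g_{tt})/\dif\ln r$. The first integrals turn this into
\begin{align}
 V^2=\frac{2J+X-2Y}{2x-2X+Y}+\frac{\beta(p+s)}{4\sqrt h\,(1+\beta u)}.
\end{align}
In the far field, and as long as $\beta u\ll1$, it becomes
\begin{align}
 V^2\simeq\frac Mr+\frac{\beta q}{2}+\frac{(1-2\sigma)Q}{2r}\left(\ln\frac{r}{r_0}-1\right).
\end{align}
The second term is the flat rotation curve. The third is the back-reaction, whose sign reverses at $c=2b$.

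Reference~\cite{LW} takes $\alpha>0$, but the other sign is also of physical interest. For static dust of density $\varrho$ coupled to \eqref{tildeg}, the weak-field Lagrangian of $u$ is
\begin{align}
 \frac{\alpha}{16\pi G}[-(b+c)]^{3/2}|\vec\nabla u|^3-\frac12\beta\varrho u.
\end{align}
A mass $M_b$ then sources a tail with $q|q|=-2G\beta M_b/\left(3\alpha[-(b+c)]^{3/2}\right)$. Attraction means $\beta q>0$, which requires $\alpha<0$. For this sign and $b\leq0$, Theorem~2 places no limit on the strength of the hair.

As in \cite{LW}, we let photons follow null geodesics of $g_{\mu\nu}$. For a ray in the far field we integrate along the unperturbed path $r^2=r_{\min}^2+z^2$. To first order in $f-1$ and $h-1$, Eq.~\eqref{far} gives the deflection
\begin{align}
 \delta\varphi&\simeq\frac{r_{\min}}{2}\int_{-\infty}^{\infty}\left(\frac1r\frac{\dif f}{\dif r}+\frac{1-h}{r^2}\right)\dif z\nonumber\\
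 &\simeq\frac{1}{r_{\min}}\left[4M+(1+\sigma)Q+2(1-2\sigma)Q\ln\frac{r_{\min}}{2r_0}\right].
\end{align}
At large impact parameter, the hair increases the bending if $\alpha(2b-c)>0$ and reduces it if $\alpha(2b-c)<0$. The enhancement found in \cite{LW} is therefore not shared by all couplings.

\section{Conclusion}\label{Sconclusion}

For vanishing potential and $b+c<0$, the sign of $c$ alone decides whether CEG has static black holes with a MOND tail. They exist for every $c<0$. For $c\geq0$ the kinetic term vanishes and the metric is Schwarzschild. The weak-field expansions have the same form on both sides of $c=0$, so this distinction appears only when the horizon is included. In particular, a Lagrangian built from the strain tensor alone, as the elastic picture suggests, gives static black holes no MOND tail.

Several questions remain open. For $b\neq0$ we have constructed the solutions by a convergent horizon series and its continuation, and we have no closed form. Outside the explicit ranges of Theorem~2 we have not determined how far $\mathcal{I}$ extends. The field $u^\mu$ of our solutions is null on the horizon, so Eq.~\eqref{tildeg} defines the effective metric only in the exterior. We have also not studied stability, which is a serious concern in view of \cite{Zatrimaylov}. Rotation, a non-zero potential and de Sitter asymptotics lie outside both theorems.

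\end{document}
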